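\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}

\title[Expanding breathers from metric cones]{Expanding breathers from metric cones, and Ricci flows with no self-similar blow-down}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every dimension $n\ge 8$ we construct a complete manifold with positive Ricci curvature and Euclidean volume growth whose Ricci flow is immortal and of Type III, but has no soliton among its blow-down limits. Each limit is a nontrivial expanding breather coming out of a metric cone. In every dimension $n\geq 6$ we construct an infinite-dimensional family of Ricci flows, including breathers of every period, which all come out of one cone with nonnegative Ricci curvature.
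\end{abstract}

\section{Introduction}

Perelman \cite{P} showed that a Ricci flow on a closed manifold which returns to itself, up to scaling and diffeomorphism, is a gradient soliton. On noncompact manifolds, the expanding case of this statement is part of a basic question about long-time behavior: is a Type III Ricci flow asymptotically self-similar? We begin by fixing the terminology.

\begin{defn}
A complete Ricci flow $(M,g(t))$ is a \emph{soliton} if each time slice satisfies $\Ric+\lambda g=\frac12\Lie_Xg$ for some constant $\lambda$ and some vector field $X$. It is an \emph{expanding breather} if $g(t_1)=\alpha\phi^*g(t_2)$ for some $t_1<t_2$, some $\alpha\in(0,1)$ and some diffeomorphism $\phi$. A breather is \emph{nontrivial} if it is not a soliton.
\end{defn}

\begin{defn}
An immortal Ricci flow is of \emph{Type III} if $|\Rm|\le C/t$. Its \emph{blow-down limits} are the smooth pointed limits of $(M,t_j^{-1}g(t_jt),p)$, where $p$ is fixed and $t_j\to\infty$. A flow defined for $t>0$ \emph{comes out of} a metric cone if, for some point $o$, the spaces $(M,g(t),o)$ converge to the cone in the pointed Gromov--Hausdorff sense as $t\to0$.
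\end{defn}

Under strong positivity conditions the answer is yes. Cheng--Zhang \cite{CZ} proved that an expanding breather with bounded curvature is a gradient soliton if it is weakly PIC-2, or K\"ahler with nonnegative bisectional curvature. They used Hamilton's Harnack inequality and the forward reduced distance of Feldman--Ilmanen--Ni \cite{FIN}. For manifolds with bounded nonnegative curvature operator and Euclidean volume growth, Schulze--Simon \cite{SS} showed that the flow blows down to an expanding gradient soliton. Chan--Lee--Peachey \cite{CLP} showed that a weakly PIC-1 Type III flow with Euclidean volume growth is such a soliton whenever it comes out of a cone. In dimension three their curvature condition is just $\Ric\geq0$.

Nontrivial expanding breathers were first found by Topping \cite{T}, and L.~Chen \cite{Ch} has since constructed K\"ahler examples. In both works the oscillation is built into the initial data, which are invariant under a discrete group of dilations only. This cannot happen for the blow-down of a manifold with $\Ric\ge0$ and Euclidean volume growth, which is a metric cone by the work of Cheeger--Colding. Flows out of a cone need not be unique \cite{AK}, and Deruelle--Ozuch--Schulze \cite{DOS} have shown that they need not be self-similar. The flows in \cite{DOS}, however, lie on the unstable manifold of an expanding soliton, and so become self-similar as $t\to0$.

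Our main theorem shows that asymptotic self-similarity fails altogether for initial metrics of positive Ricci curvature.

\begin{thm}\label{main}
Let $n\ge8$. There is a complete metric on $\R^{n-2}\times S^2$ with bounded curvature, positive Ricci curvature, Euclidean volume growth and a unique tangent cone at infinity, such that
\begin{enumerate}[(1)]
\item its Ricci flow is immortal and of Type III;
\item every blow-down limit of this flow is a nontrivial expanding breather coming out of that cone. In particular, no blow-down limit is a soliton.
\end{enumerate}
\end{thm}

The breathers belong to a much larger family. Let $\mathcal B_\eta$ be the set of functions $\varphi:\R\to\R$ with $\|\varphi\|_{C^{2,1}}\le\eta$, with the topology of locally uniform convergence. The group $K=O(n-5)\times O(3)\times O(3)$ acts on $\R^{n-5}\times\R^3\times S^2$.

\begin{thm}\label{family}
Let $n\ge6$ and $\delta>0$. There are $\eta>0$, a cone $\mathcal C=\R^{n-5}\times C(S^2\times S^2)$ with $\Ric\geq0$ on its regular part, and complete $K$-invariant Ricci flows $g_\varphi(t)$, $t>0$, on $\R^{n-2}\times S^2$, depending continuously on $\varphi\in\mathcal B_\eta$, with the following properties.
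\begin{enumerate}[(1)]
\item Each $g_\varphi$ comes out of $\mathcal C$ and satisfies $|\Rm|\le C/t$, $R>0$ and $\Ric\ge-\delta R\,g$.
\item The rescaled flow $e^{-s}g_\varphi(e^st)$ is isometric to $g_{\varphi(\cdot+s)}(t)$ for each $s\in\R$.
\item $g_\varphi$ is a soliton if and only if $\varphi$ is constant, and the flows $g_\varphi$ and $g_\psi$ are equivariantly isometric only if $\varphi=\psi$.
\end{enumerate}
In particular, nontrivial expanding breathers of every period come out of $\mathcal C$.
\end{thm}

\begin{rem}
It follows that on Type III flows out of cones there is no finite functional, invariant under scaling and diffeomorphisms, which is monotone and is constant only on solitons. It also follows that the hypothesis of \cite{CZ} cannot be relaxed to $\Ric\ge-\delta Rg$, even for flows out of a cone with $\Ric\ge0$. Our flows do not keep $\Ric\ge0$ for all time, and we do not decide whether a breather which does so must be a soliton.
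\end{rem}

Let us describe the mechanism. Suppose that an expanding soliton $E$ has a linear mode $h_0$ which grows like $t^\mu$, $\mu>0$. On $\R^k\times E$, let the amplitude of this mode depend on $x\in\R^k$, so that the perturbation is roughly
\[
\big(t/|x|^2\big)^{\mu}\,\varphi(\log|x|^2)\,h_0 .
\]
It vanishes at $t=0$, so the initial cone does not see $\varphi$. It has the same size at the scale $|x|\sim\sqrt t$ for every $t$, so the flow never forgets $\varphi$. Diffusion in $x$ keeps it small if $k>2\mu$. Log-periodic tails of this kind are a known source of complicated asymptotics for the heat equation \cite{VZ}. The unstable solitons we use are close to B\"ohm's Ricci-flat metric \cite{Bo}, like those of Angenent--Knopf \cite{AK}. We take them close to steady solitons as well, which allows us to find a metric of positive Ricci curvature on their stable manifolds.

Section 2 contains the linear theory. In Section 3 we study the solitons $E$, and in Section 4 we prove the two theorems.

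\section{Preliminaries}

Let $(N,g,f)$ be a complete gradient soliton of bounded geometry,
\[
\Ric+\eps g=\nabla^2f,\qquad 0\le\eps\le\tfrac12,
\]
with $\Delta f=R+\eps\dim N>0$. Put $\Delta_f=\Delta+\nabla_{\nabla f}$ and $L^2_f=L^2(e^fd\mu)$. Recall that $\Delta_ff-2\eps f$ is constant. When $\eps=\frac12$ we normalize $f$ by $\Delta_ff=f$, so that $|\nabla f|^2<f$. Using the positive function $e^{-\theta f}$ and Kato's inequality, one obtains for $0\le\theta\le1$ and compactly supported tensors $h$
\begin{equation}\label{hardy}
\int\big(\theta\Delta f+\theta(1-\theta)|\nabla f|^2\big)|h|^2e^f\le\int|\nabla h|^2e^f .
\end{equation}

The normalized Ricci--DeTurck flow with background $g$ is
\begin{equation}\label{flow}
\partial_s\hat g=-2\Ric(\hat g)-2\eps\hat g+\Lie_Y\hat g,\qquad Y=\nabla f+\hat g^{ij}(\hat\Gamma_{ij}-\Gamma_{ij}).
\end{equation}
For $\hat g=g+h$ it reads $\partial_sh=Lh+Q(h)$, where $L=\Delta_f+2\mathring R$, $(\mathring Rh)_{ij}=R_{ipqj}h^{pq}$, and
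\[
Q(h)=(\hat g^{-1}-g^{-1})*\nabla^2h+\hat g^{-1}*\hat g^{-1}*\nabla h*\nabla h+\hat g^{-1}*\Rm*h*h .
\]
When $\eps=\frac12$ we write $\tau$ for $s$. If then $\Theta_\tau$ is the flow of $-Y$ with $\Theta_0=\mathrm{id}$, the metrics
\begin{equation}\label{unnorm}
g(t)=t\,\Theta_{\log t}^*\,\hat g(\log t)
\end{equation}
solve the Ricci flow.

A \emph{weight} is a bounded positive function $w$ for which $|\nabla\log w|$ and $|\langle\nabla f,\nabla\log w\rangle|$ are bounded. Put $\|h\|_w=\sup|h|/w$. Let $h$ be defined on $N\times I$, and let $\Psi$ be the flow of $-\nabla f$. We denote by $[h]_j(p,s_0)$ the parabolic $C^{j+1/2}$ norm of $\Psi_{s-s_0}^*h(s)$ on $B(p,1)\times([s_0-1,s_0]\cap I)$, and set
\[
\|h\|_{j,w,\omega}=\sup_{p,\,s_0}\,e^{\omega s_0}w(p)^{-1}[h]_j(p,s_0),\qquad \|h\|_{j,w}=\|h\|_{j,w,0}.
\]
The pull-back removes the unbounded drift from $L$. Hence the Schauder estimates, and the maximum principle for bounded solutions, hold in these norms. Moreover $Q$ is quadratic in the usual sense, and the weights of the factors multiply.

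In the next lemma a compact group acts by isometries preserving $f$, and all data and spectra are taken in the class of invariant tensors. Let $A=\Delta_f+W$, where $W$ is a symmetric endomorphism of a tensor bundle, bounded together with its derivatives. Let $\lambda$ be the top of the spectrum of $A$ on $L^2_f$.

\begin{lem}\label{linear}
Suppose that $\theta>0$ and $0\le\chi\in C_c^\infty(N)$ satisfy
\begin{equation}\label{super}
\Delta_fw+(|W|-\chi)w\le-\theta w .
\end{equation}
\begin{enumerate}[(1)]
\item If $\gamma\ge\lambda$ and $\gamma>-\theta$, then $\|e^{sA}h\|_w\le Ce^{\gamma s}\|h\|_w$.
\item Suppose that $\lambda>-\theta$ is an isolated eigenvalue of finite multiplicity. Then its eigentensors have finite $w$-norm. If $\|h\|_w<\infty$, then $e^{s(A-\lambda)}h$ converges locally uniformly, as $s\to\infty$, to an element of the eigenspace.
\item Let $0<\omega<\theta$ be such that $-\omega$ is not in the spectrum, and the spectral subspace of $(-\omega,\infty)$ has a finite orthonormal basis of eigentensors $e_1,\dots,e_m$. Let $\zeta_0,\dots,\zeta_m$ be smooth and compactly supported, with $(\langle\zeta_j,e_l\rangle_{L^2_f})_{j,l\geq1}$ invertible. Given $y_0\in\R$ and a source $z$, there are $y_1,\dots,y_m$, linear in $(y_0,z)$, such that the solution of
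\[
(\partial_s-A)h=z,\qquad h(0)=\textstyle\sum_{j=0}^my_j\zeta_j
\]
satisfies $\|h\|_{2,w,\omega}+\sum|y_j|\le C(|y_0|+\|z\|_{0,w,\omega})$.
\end{enumerate}
The constants are uniform over families in which the following are uniformly controlled: the bounds on the geometry, on $W$ and on the weight; $\chi$ and the $\zeta_j$; $f$ and $\log w$ near their supports; $\gamma+\theta$ and $\theta-\omega$; the distance from $-\omega$ to the spectrum; and the inverse matrix in (3).
\end{lem}

\begin{proof}
By \eqref{super} and the maximum principle, a bounded solution of $(\partial_s-A+\chi)h=z$ satisfies
\begin{equation}\label{damped}
\|h(s)\|_w\le e^{-\theta s}\|h(0)\|_w+\int_0^se^{-\theta(s-s')}\|z(s')\|_w\,ds' .
\end{equation}
Write the solution under consideration as $h^0+h^1$, where
\[
(\partial_s-A+\chi)h^0=z,\qquad(\partial_s-A)h^1=\chi h^0 .
\]
In (1) and (2) we have $z=0$ and give the initial value to $h^0$. In (3) we give it to $h^1$. The term $h^0$ is controlled by \eqref{damped}. The data of $h^1$ have compact support, so $h^1$ is also the $L^2_f$ solution, and the spectral theorem applies to it.

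In case (1) this gives $\|h^1(s)\|_{L^2_f}\le Ce^{\gamma s}\|h\|_w$. In case (3), let $\lambda_l$ be the eigenvalue of $e_l$, and choose the $y_j$ so that
\[
\langle h^1(0),e_l\rangle=-\int_0^\infty e^{-\lambda_ls}\langle\chi h^0(s),e_l\rangle\,ds,\qquad 1\le l\le m .
\]
Then $\|h^1(s)\|_{L^2_f}\le Ce^{-\omega s}(|y_0|+\|z\|_{0,w,\omega})$. In both cases interior estimates turn the $L^2_f$ bound into a pointwise bound on the support of $\chi$. Since $(\partial_s-A+\chi)h^1=\chi(h^0+h^1)$, the bound extends to $N$ by \eqref{damped}. Schauder estimates complete (3).

In case (2), $e^{-\lambda s}h^0\to0$, and $e^{-\lambda s}h^1$ converges in $L^2_f$, hence locally uniformly, to an element of the eigenspace. The limit has finite $w$-norm by (1). Every eigentensor arises in this way from a compactly supported $h$.
\end{proof}

\begin{lem}\label{divfree}
Let $\eps=\frac12$ and let $h\in L^2_f$ satisfy $Lh=\mu h$ with $\mu>0$. Then $|\nabla f|\,h\in L^2_f$ and $\dv_fh:=\dv h+h(\nabla f,\cdot)=0$.
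\end{lem}

\begin{proof}
We have $\nabla h\in L^2_f$, so \eqref{hardy} gives the first claim, and $\dv_fh\in L^2_f$. The standard identity $L(\Lie_Xg)=\Lie_{\Delta_fX-X/2}\,g$ has the adjoint $\dv_fL=(\Delta_f-\frac12)\dv_f$. Thus $\dv_fh$ is an $L^2_f$ eigenform of the nonpositive operator $\Delta_f$ with eigenvalue $\mu+\frac12$, and so it vanishes.
\end{proof}

Finally we recall Bryant's solitons \cite[Chapter 1]{Chow}. For $k\ge3$ there are rotationally symmetric expanding gradient solitons on $\R^k$ with $\eps=\frac12$, positive sectional curvature, and any prescribed positive scalar curvature at the tip. They are asymptotic to nonflat cones, and their curvature tends to zero at infinity. On $\R^3$ there is also a steady soliton with positive sectional curvature and $R\to0$ at infinity. When the sectional curvatures $K_{ij}$ are nonnegative, diagonalizing $h$ gives
\begin{equation}\label{sec}
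2\langle\mathring Rh,h\rangle=2\sum_{i\ne j}K_{ij}h_ih_j\le2\sum_i\Ric_{ii}h_i^2\le R|h|^2 .
\end{equation}
The last inequality is strict for $h\ne0$ if the curvature is positive and the dimension is at least three.

\section{Estimates for doubly warped solitons}

Let $E=\R^3\times S^2$ and $G=O(3)\times O(3)$. We consider solitons
\[
g=dr^2+a_1(r)^2g_{S^2}+a_2(r)^2g_{S^2},\qquad f=f(r),
\]
as in \cite{I,GK,AK}. Put $\ell_i=a_i'/a_i$ and $H=2\ell_1+2\ell_2$. The eigenvalues of the Ricci tensor are
\[
\rho_0=-H'-2\ell_1^2-2\ell_2^2,\qquad\rho_i=a_i^{-2}-\ell_i'-H\ell_i\quad(i=1,2),
\]
and the soliton equations are $\rho_0=f''-\eps$ and $\rho_i=f'\ell_i-\eps$. The initial conditions are
\[
a_1=0,\quad a_1'=1,\quad a_2=\beta,\quad a_2'=0,\quad f=f'=0,\quad f''=c/3\qquad\text{at }r=0.
\]
There is a unique solution, and $(a_1,a_2/\beta,f)$ depends continuously on $(\beta^{-2},c,\eps)$ in $C^\infty$ on bounded intervals, also at $\beta^{-2}=0$; see \cite{Bu,AK}. It satisfies
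\begin{align}
\ell_i'+(H+f')\ell_i&=a_i^{-2}+\eps,\label{e1}\\
f''+Hf'+f'^2&=c+2\eps f.\label{e2}
\end{align}
Differentiation gives
\begin{align}
f'''+(H+f')f''&=(\eps+2\ell_1^2+2\ell_2^2)f',\label{e3}\\
\rho_0'+(H+f')\rho_0&=2\ell_1\rho_1+2\ell_2\rho_2,\label{e4}
\end{align}
as well as $R'=-2\rho_0f'$. For $z_i=a_i^2\rho_i$ we obtain
\begin{equation}\label{e5}
z_i'=f'+a_i^2(f''\ell_i-\eps H)-(f'+H-2\ell_i)z_i .
\end{equation}
The sectional curvatures of the coordinate planes are $a_i^{-2}-\ell_i^2$, $-\ell_1\ell_2$, and $\rho_i$ minus sums of these. Hence
\begin{equation}\label{rm}
|\Rm|\le C\sum_{i=1,2}\big(a_i^{-2}+\ell_i^2+|\rho_i|\big).
\end{equation}
Unless stated otherwise we take $c=1$.

\begin{lem}\label{geometry}
Let $r_0>0$, and let $\beta$ range over a compact subset of $(0,\infty)$. There is $\eps_0>0$ such that the following hold for $0\le\eps\le\eps_0$.
\begin{enumerate}[(1)]
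\item The solitons are complete, $f$ is convex, the geometry is uniformly bounded, and $|\Rm|\to0$ as $r\to\infty$, uniformly in $(\beta,\eps)$.
\item $\Ric\ge-\eps g$ and $R>0$ everywhere, and $\Ric>0$ on $\{r\ge r_0\}$.
\item If $\eps>0$, then $f'=\eps r+O(1)$, $\ell_i=r^{-1}+O(r^{-2})$, and for large $r$ we have $R\ge c_\eps r^{-2}$ and $\Ric\ge c_\eps r^{-4}g$ with $c_\eps>0$. The soliton is asymptotic to a cone over $S^2\times S^2$ with $\Ric\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{e1}, $e^fa_1^2a_2^2\ell_i$ is increasing, so $\ell_i>0$. By \eqref{e3}, $f'$ and $f''$ are positive for $r>0$. In particular $\Ric\ge-\eps g$. By \eqref{e2}, both $f'^2$ and $Hf'$ are at most $1+2\eps f$, so the solution exists for all $r$.

Let first $\eps=0$. Then $\Ric>0$ for $r>0$, and $R=1-f'^2$. If $a_i$ were bounded, \eqref{e1} would bound $\ell_i$ away from zero for large $r$, which is absurd. So $a_i\to\infty$. Now \eqref{e1} gives $\ell_i\to0$, and \eqref{e3} gives $f''\to0$. Therefore $R\to0$ and $f'\to1$.

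For general $\eps$, consider the conditions
\begin{equation}\label{boot}
\rho_0,\rho_1,\rho_2>0,\qquad R+5\eps<\tfrac1{100},\qquad f'^2>\tfrac12,\qquad\eps a_i^2<10f'^2 .
\end{equation}
Since $f''+Hf'=R+5\eps$, they imply $H\le f'/50$ and $\eps a_i^2H\le f'/10$. They also imply
\[
a_i^2(f''\ell_i-\eps H)\le a_i^2\rho_0\ell_i=\frac{\rho_0(z_i+\eps a_i^2)}{f'}\le\frac{f'z_i}{50}+\frac{f'}{10}.
\]
Thus \eqref{e5} yields, under \eqref{boot},
\begin{equation}\label{zineq}
f'\,(0.9-1.1z_i)\le z_i'\le f'\,(1.1-0.9z_i).
\end{equation}
When $\eps=0$, the conditions \eqref{boot} hold for large $r$, so we can fix $r_1$ at which they hold and $z_i<2$. By continuity the same is true at $r_1$ for nearby $\beta$ and small $\eps$, and we may also assume that $\eps a_i^2<f'^2$ there.

As long as \eqref{boot} persists beyond $r_1$, we have $c_0\le z_i\le2$ by \eqref{zineq}, with $c_0>0$ independent of $\eps$. Moreover $\rho_0$ stays positive by \eqref{e4}, $R$ decreases, and $f'$ increases. Finally $f''\ge\eps$, so
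\[
\eps\Big(\frac{a_i^2}{f'^2}\Big)'=\frac{2\eps a_i^2(\rho_i-\rho_0)}{f'^3}\le\frac{4f''}{f'^3},
\]
and integration gives $\eps a_i^2/f'^2\le5$. Hence \eqref{boot} holds on $[r_1,\infty)$. Together with continuity on $[0,r_1]$ and a finite covering of the set of $\beta$, this proves (2).

On $[r_1,\infty)$ we have $(a_i^2)'\ge2z_i/f'\ge2c_0/(C+r)$, so $a_i\to\infty$ uniformly. Also $\rho_i\le2a_i^{-2}$ and $\ell_i=(\rho_i+\eps)/f'\le2\rho_i+(r-r_1)^{-1}$. So \eqref{rm} gives the uniform decay of the curvature. Shi's estimates and the monotonicity of $a_i$ complete (1).

Now fix $\eps>0$. Since $\int\rho_0f'\,dr<\infty$, we have $f'=\eps r+O(1)$. Then $\ell_i\ge\eps/f'$ shows that $a_i/r$ is bounded below, so $\rho_i=O(r^{-2})$ and $\ell_i=r^{-1}+O(r^{-2})$. Hence $a_i/r$ has a positive limit $c_i$, and $\rho_i\ge c_\eps r^{-2}$. By \eqref{e4}, $\rho_0'\ge c_\eps r^{-3}-Cr\rho_0$, so $\rho_0\ge c_\eps r^{-4}$ after decreasing $c_\eps$. Integrating $a_i^{-2}-\ell_i'-H\ell_i>0$ over $[r,2r]$ and letting $r\to\infty$ gives $c_i^{-2}\ge3$. This says that the cone has $\Ric\geq0$.
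\end{proof}

Let $\kappa(\beta,\eps)$ be the top of the spectrum of $L$ on $G$-invariant tensors in $L^2_f$.

\begin{lem}\label{spectrum}
In the range of Lemma \ref{geometry}, the spectrum in $(-\frac16,\infty)$ consists of finitely many eigenvalues. They and their spectral subspaces depend continuously on $(\beta,\eps)$. Moreover $\kappa(\beta,0)>0$ for small $\beta$, and $\kappa(\beta,0)<0$ for large $\beta$.
\end{lem}

\begin{proof}
Conjugation by $e^{f/2}$ turns $L$ into $\Delta+2\mathring R-V$, where $V=\frac14|\nabla f|^2+\frac12\Delta f\ge\frac14\Delta_ff\geq\frac14$. By Lemma \ref{geometry}(1), $2\mathring R-V\le-\frac15$ outside a fixed compact set. So the spectrum above $-\frac16$ is finite, and the conjugated eigentensors have uniformly small $L^2$ tails. Continuity then follows from the local smooth dependence of the solitons on the parameters.

After rescaling, letting $\beta\to0$ amounts to letting $c\to0$ with $\beta=1$. The limit is B\"ohm's Ricci-flat metric, which is asymptotic, with derivatives, to the cone $a_1=a_2=r/\sqrt3$ \cite{Bo}. This cone is unstable (compare \cite{HHS}). Indeed, its sectional curvatures tangent to the link are $2r^{-2}$ on each factor and $-r^{-2}$ on mixed planes. For $h=\xi(r)(a_1^2g_{S^2}-a_2^2g_{S^2})$ this gives
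\[
\int2\langle\mathring Rh,h\rangle-|\nabla h|^2=\mathrm{const}\cdot\int_0^\infty\big(6r^{-2}\xi^2-\xi'^2\big)r^4dr .
\]
The sharp Hardy constant is $\frac94<6$, so this is positive for some compactly supported $\xi$. The same test tensor works on B\"ohm's metric at a large scale, and therefore on our solitons for small $\beta$.

As $\beta\to\infty$, the steady solitons converge on bounded $r$-intervals to the product of $\R^2$ with Bryant's steady soliton on $\R^3$. We claim that on this limit
\begin{equation}\label{stable}
2\mathring R\le\theta R+\theta(1-\theta)(1-R)-\gamma
\end{equation}
for some $\theta\in[\frac12,1)$ and $\gamma>0$. Where $R\le\frac14$, this follows from \eqref{sec} for every such $\theta$. On the compact $r$-interval where $R\ge\frac14$, it follows from the strictness of \eqref{sec} when $\theta$ is close to $1$.

For finite $\beta$ we have $\rho_i\le R$ and $\ell_i\le R/f'$, and the functions $R$, $1/a_i$ and $1/f'$ decrease. By \eqref{rm}, the curvature on $\{r\ge r_1\}$ is as small as we like if first $r_1$ and then $\beta$ are large. So \eqref{stable} holds for large $\beta$, with a smaller $\gamma$. Since $\Delta f=R$ and $|\nabla f|^2=1-R$, \eqref{hardy} gives $\kappa\le-\gamma$.
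\end{proof}

Although $\Ric=-\eps g$ along the singular orbit, the soliton is the long-time limit of a metric of positive Ricci curvature.

\begin{prop}\label{stablemfd}
Fix $\beta$ with $\kappa(\beta,0)>0$. Let $\eps>0$ be small, and put $\kappa=\kappa(\beta,\eps)$ and $w=(1+2\eps f)^{-1/(8\eps)}$. There are $\omega>0$ and $G$-invariant tensors $h^E,u$ on $E\times[0,\infty)$ with the following properties.
\begin{enumerate}[(1)]
\item $g+h^E$ solves \eqref{flow}, and $\|h^E\|_{2,w,\omega}\le C\eps$. The tensor $h^E(0)$ is smooth and compactly supported, and $g+h^E(0)$ has positive Ricci curvature.
\item $\partial_su=(L+DQ(h^E)-\kappa)u$, the tensor $u(0)$ is smooth, and $\|u\|_{2,w}<\infty$. As $s\to\infty$, $u(s)$ converges locally to a nonzero $h_0\in L^2_f$ with $Lh_0=\kappa h_0$.
\end{enumerate}
\end{prop}

\begin{proof}
All constants in this proof are independent of $\eps$. Since $|\nabla f|^2\le\Delta_ff=1+2\eps f$, we have $|\nabla\log w|\le\frac14$, $|\langle\nabla f,\nabla\log w\rangle|\le\frac14$ and
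\[
\frac{\Delta_fw}{w}\le-\frac14+\frac1{16}+\frac\eps2\le-\frac16 .
\]
By Lemma \ref{geometry}(1), \eqref{super} holds for $A=L$ with $\theta=\frac18$ and a fixed $\chi$. Choose $\omega\in(0,\frac18)$ so that $-\omega$ is not an eigenvalue for $\eps=0$.

Let $\zeta_0=-2\vartheta g$, where $\vartheta(r)=r^2$ for $r\le r_0$ and $\vartheta=0$ for $r\ge2r_0$. The variation of the Ricci tensor in the direction $\zeta_0$ is $3\nabla^2\vartheta+(\Delta\vartheta)g$, which is at least $6g$ at $r=0$. Fix $r_0$ so small that it is at least $3g$ on $\{r\le r_0\}$.

Let $e_1,\dots,e_m$ be as in Lemma \ref{linear}(3) for $\eps=0$. Invariant eigentensors solve linear ordinary differential equations in $r>0$, so the $e_j$ are linearly independent on every $r$-interval. Let $\zeta_j$ be $e_j$ times a fixed nonzero cutoff function $\geq0$ supported in $\{r_0<r<2r_0\}$. The matrix $\langle\zeta_j,e_l\rangle$ is then positive definite. By Lemma \ref{spectrum}, Lemma \ref{linear}(3) applies for all small $\eps$ with uniform constants.

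Take $y_0=\eps$ and $z=Q(h^E)$. The contraction principle gives a solution with
\[
h^E(0)=\eps\zeta_0+\textstyle\sum_{j\ge1}y_j\zeta_j,\qquad\|h^E\|_{2,w,\omega}+\sum|y_j|\le C\eps .
\]
On $\{r\le r_0\}$, the Ricci curvature of $g+h^E(0)$ is at least $-\eps+3\eps-C\eps^2>0$. On $\{r_0\le r\le2r_0\}$, it differs by $O(\eps)$ from that of the steady soliton, which is positive. On $\{r\geq 2r_0\}$ the metric is unchanged. This proves (1).

For (2), let $e$ be an eigentensor for $\kappa$ with $\|e\|_w=1$, and consider the equation
\[
u(s)=e+\int_0^se^{(s-s')(L-\kappa)}\,DQ(h^E)u\,ds' .
\]
By Lemma \ref{linear}(1) the semigroup is uniformly bounded, and the coefficients of $DQ(h^E)$ are $O(\eps e^{-\omega s'})$. With the Schauder estimates, the integral operator therefore has norm at most $C\eps$ for $\|\cdot\|_{2,w}$. So there is a solution, and $\|u-e\|_{2,w}\le C\eps$. By Lemma \ref{linear}(2) and dominated convergence, $u(s)$ converges locally to an element $h_0$ of the eigenspace. Since $\|h_0-e\|_w\le C\eps<1$, we have $h_0\ne0$.
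\end{proof}

\section{The proof of the main theorems}

Let $(E,g_E,f_E)$ be a soliton from Lemma \ref{geometry} with $\eps>0$ and $\kappa>0$. We multiply its metric by $2\eps$, so that its soliton constant becomes $\frac12$, and normalize $\Delta_ff_E=f_E$. The top invariant eigenvalue of $L$ is then $\mu=\kappa/(2\eps)$. The weight in Proposition \ref{stablemfd} becomes a multiple of $f_E^{-\nu}$ with $\nu=1/(8\eps)$.

Let $(B,g_B,f_B)$ be either the Gaussian expander $\R^k$ or one of Bryant's expanders on $\R^k$. Let $\lambda_B$ be the bottom of the spectrum of $-\Delta_{f_B}$ on functions. By \eqref{hardy} with $\theta=1$ and $\theta=\frac12$,
\begin{equation}\label{lambdaB}
\lambda_B\ge k/2,\qquad\lambda_B\ge\tfrac14\min f_B\ge\tfrac14R_B(\text{tip}).
\end{equation}
We assume that $\lambda_B>\mu$, and fix $\sigma$ with
\[
\mu<\sigma<\min\{2\mu,\ \mu+\tfrac12,\ \lambda_B\}.
\]
We work on the product soliton $(M,g,f)=B\times E$, with the weight $w=f_B^{-\sigma}f_E^{-\nu}$ and with tensors invariant under $K=O(k)\times G$.

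\begin{lem}\label{decay}
There is $\gamma>0$ such that $\|e^{\tau L}h\|_w\le Ce^{-\gamma\tau}\|h\|_w$ on $M$.
\end{lem}

\begin{proof}
On either factor, $\Delta_ff^{-p}=\big(-p+p(p+1)|\nabla f|^2/f^2\big)f^{-p}$ and the curvature tends to zero at infinity. So \eqref{super} holds for the weight $f^{-p}$ with any $\theta<p$. Fix $\sigma'\in(\mu,\sigma)$. By Lemma \ref{linear}(1), the following semigroups satisfy bounds $Ce^{\gamma\tau}$ in the corresponding weighted norms.
\begin{itemize}
\item On $E$: $\gamma=\mu$ for $L$ on invariant tensors, and $\gamma=0$ for $\Delta_f$ on functions and $1$-forms.
\item On $B$: $\gamma=-\sigma'$ for $\Delta_f$ on functions and $1$-forms, and $\gamma=-\min\{\sigma',k/2\}$ for $L$.
\end{itemize}
For the last item, note that $L\le-k/2$ on $B$ by \eqref{sec} and \eqref{hardy}.

The operator $L$ on $M$ preserves the decomposition $S^2T^*E\oplus(T^*B\otimes T^*E)\oplus S^2T^*B$. On each summand, $e^{\tau L}$ is the composition of one of the above semigroups on $E$ with one on $B$. The resulting rates are $\mu-\sigma'$, $-\sigma'$ and $-\min\{\sigma',k/2\}$, and all three are negative.
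\end{proof}

For $\varphi\in\mathcal B_\eta$ put
\[
\Phi(x,\tau)=\varphi\big(\tau+\log f_B(x)\big)f_B(x)^{-\mu}.
\]
We treat two cases together.
\begin{enumerate}[(a)]
\item $I=\R$, $h^E=0$, and $u=h_0$ is a nonzero invariant eigentensor on $E$ with eigenvalue $\mu$.
\item $I=[0,\infty)$, and $h^E$ and $u$ are given by Proposition \ref{stablemfd}, after rescaling.
\end{enumerate}

\begin{prop}\label{exist}
For small $\eta$ and every $\varphi\in\mathcal B_\eta$, there is an invariant solution
\[
\hat g=g+h^E+\Phi u+v,\qquad\|v\|_{2,w}\le C\eta,
\]
of \eqref{flow} on $M\times I$, with $v(0)=0$ in case (b). In case (a), $v$ is unique in a ball of the norm $\|\cdot\|_{2,w}$ whose radius does not depend on $\eta$.
\end{prop}

\begin{proof}
The product metric $g+h^E$ solves \eqref{flow}. Let $\widetilde L=L+DQ(h^E)$ be the linearization along it. We claim that $\partial_\tau-\widetilde L$ has a right inverse which is bounded from $\|\cdot\|_{0,w}$ to $\|\cdot\|_{2,w}$, with zero initial value in case (b).

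In case (a), the inverse is $z\mapsto\int_{-\infty}^\tau e^{(\tau-\tau')L}z\,d\tau'$. By Lemma \ref{decay} it is bounded, and it gives the only solution of finite norm. In case (b), the coefficients of $DQ(h^E)$ tend to zero as $\tau\to\infty$. So Lemma \ref{decay} and a Neumann series give the bound on $[\tau_0,\infty)$ for some $\tau_0$, and linear Schauder theory gives it on $[0,\tau_0]$.

Regard $\Phi$ as a function of $f_B$ and $\tau$. Then $f_B\,\partial_{f_B}\Phi=\partial_\tau\Phi-\mu\Phi$. Since $\Delta_ff_B=f_B$, we get
\[
(\partial_\tau-\Delta_f-\mu)\Phi=-|\nabla f_B|^2\,\partial_{f_B}^2\Phi=O(\eta f_B^{-\mu-1}).
\]
Also $(\partial_\tau-\widetilde L)u=-\mu u$. It follows that $(\partial_\tau-\widetilde L)(\Phi u)$ is the sum of $\big((\partial_\tau-\Delta_f-\mu)\Phi\big)u$ and terms $\nabla\Phi*\nabla h^E*u$ with bounded coefficients. Here $\nabla\Phi=O(\eta f_B^{-\mu-1/2})$, and these bounds also hold in the local H\"older norms. Since $\sigma<\mu+\frac12$,
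\[
\|(\partial_\tau-\widetilde L)(\Phi u)\|_{0,w}\le C\eta .
\]

The equation for $v$ is
\[
(\partial_\tau-\widetilde L)v=-(\partial_\tau-\widetilde L)(\Phi u)+\widetilde Q(\Phi u+v),
\]
where $\widetilde Q(y)=Q(h^E+y)-Q(h^E)-DQ(h^E)y$ is quadratic. Because $\mu<\sigma<2\mu$, we have
\[
\|\widetilde Q(\Phi u+v)\|_{0,w}\le C(\eta+\|v\|_{2,w})^2 .
\]
The Lipschitz constant of this term in $v$ is at most $C(\eta+\|v\|_{2,w})$. The contraction principle gives $v$, and $\hat g$ is smooth in the interior of $I$ by parabolic regularity.
\end{proof}

In case (a) we denote the solution by $\hat g_\varphi$, and the associated Ricci flow \eqref{unnorm} by $g_\varphi(t)$. Uniqueness gives
\begin{equation}\label{shift}
\hat g_\varphi(\tau+s)=\hat g_{\varphi(\cdot+s)}(\tau).
\end{equation}
Together with the Arzel\`a--Ascoli theorem, it also shows that $\hat g_\varphi$ depends continuously on $\varphi$ in $C^\infty_{\rm loc}$. By \eqref{shift} and \eqref{unnorm}, $e^{-s}g_\varphi(e^st)=\Theta_s^*g_{\varphi(\cdot+s)}(t)$. So $g_\varphi$ is an expanding breather if $\varphi$ is periodic, and a soliton if $\varphi$ is constant.

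The tensors $\hat g_\varphi-g$ are small in $C^2$ and tend to zero at spatial infinity, uniformly in $\tau$. Hence $|\Rm|\le C/t$. For the same reason $t\hat g_\varphi(\log t)$ has the same pointed Gromov--Hausdorff limit as $tg$ when $t\to0$. That is, $g_\varphi$ comes out of the product of the asymptotic cones of $B$ and $E$.

It remains to show that $\varphi$ has not been lost in a change of coordinates.

\begin{prop}\label{notsoliton}
If $g_\varphi(t)$ and $g_\psi(t)$ are equivariantly isometric for every $t$, then $\varphi=\psi$. If $g_\varphi$ is a soliton, then $\varphi$ is constant.
\end{prop}

\begin{proof}
Let $\Sigma=B\times\{r=0\}$. It is the fixed set of the first factor of $G$, and so is totally geodesic. Let $O\subset\Sigma$ be the orbit over the tip of $B$. Given $d,r>0$, start at a point of $\Sigma$ at $\hat g_\varphi(\tau)$-distance $d$ from $O$, and follow a geodesic normal to $\Sigma$ for length $r$. Let $P_i(d,r,\tau)$, $i=1,2$, be the logarithm of the radius of the orbit of the $i$-th factor of $G$ through the endpoint. These numbers are invariant under equivariant isometries.

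Write $h_0=b_0\,dr^2+b_1a_1^2g_{S^2}+b_2a_2^2g_{S^2}$, and set
\[
\xi(r)=\tfrac12\int_0^rb_0,\qquad J_i=\tfrac12b_i-\ell_i\xi .
\]
Fix $r$, and let $x\in B$ be the projection of the starting point. Near our geodesic, $\hat g_\varphi$ differs in $C^2$ from the product metric $g_B+(g_E+\Phi(x,\tau)h_0)$ by $O(f_B(x)^{-\sigma})$. In this product metric the geodesic ends at the coordinate $r-\Phi\xi(r)+O(\Phi^2)$. Therefore
\[
P_i=\log a_i(r)+\Phi(x,\tau)J_i(r)+O(f_B(x)^{-\sigma}).
\]
Since $f_B(x)=(1+o(1))\,d^2/4$ and $\varphi$ is Lipschitz, we obtain
\begin{equation}\label{trace}
(d^2/4)^\mu\big(P_i(d,r,\tau)-\log a_i(r)\big)=J_i(r)\,\varphi\big(\tau+\log(d^2/4)\big)+o(1)
\end{equation}
as $d\to\infty$, uniformly in $\tau\in\R$.

The functions $J_1$ and $J_2$ do not both vanish identically. Otherwise $h_0=\Lie_Zg_E$ with $Z=\xi\partial_r$, and $|Z|=|b_2|/(2\ell_2)\le C|\nabla f_E||h_0|$ for large $r$. By Lemma \ref{divfree} we would have $Z\in L^2_f$ and $\|h_0\|_{L^2_f}^2=-2\langle\dv_fh_0,Z\rangle=0$.

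Fix $i$ and $r$ with $J_i(r)\ne0$. Taking $\tau=s-\log(d^2/4)$ in \eqref{trace} and letting $d\to\infty$, we recover $\varphi(s)$ from $P_i$. This proves the first statement. It also shows that $\varphi$ is constant if $P_i$ does not depend on $\tau$.

Now suppose that $\hat g_\varphi(\tau)$ satisfies $\Ric+\lambda\hat g_\varphi=\frac12\Lie_X\hat g_\varphi$. By averaging, we may take $X$ to be $K$-invariant. We claim that $\lambda=\frac12$. Along $\Sigma$ we have $X=X(d)\,\partial_d$, and the soliton equation bounds $X'$. So $|X|\le Cd$. Let $a(d)$ be the radius of the $S^2$ factor of $\Sigma$, which tends to $a_2(0)$ as $d\to\infty$. The Ricci curvature in the directions of this factor tends to $-\frac12$, so
\[
X\,(\log a)'\to\lambda-\tfrac12\qquad\text{as }d\to\infty.
\]
If $\lambda\ne\frac12$, then $(\log a)'$ eventually has a fixed sign, and $d\,|(\log a)'|$ is bounded below. Then $\log a$ is unbounded, a contradiction.

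If $g_\varphi$ is a soliton, \eqref{flow} therefore gives $\partial_\tau\hat g_\varphi=\Lie_{Y-X}\hat g_\varphi$ for each $\tau$, with $Y-X$ invariant. Each $P_i(d,r,\tau)$ depends only on the metric on a compact set, and is unchanged by equivariant diffeomorphisms. Hence $\partial_\tau P_i=0$, and $\varphi$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
By Lemma \ref{spectrum} there are $\beta_0<\beta_1$ with $\kappa(\beta_0,0)>0>\kappa(\beta_1,0)$. For small $\eps>0$ we then have $\kappa(\beta_0,\eps)>\eps$ and $\kappa(\beta_1,\eps)<0$. By continuity there is $\beta\in(\beta_0,\beta_1)$ with $\kappa(\beta,\eps)=\eps/2$, that is, $\mu=\frac14$. Let $E$ be this soliton.

Before rescaling, $R$ is bounded below on $\{r\le1\}$ independently of $\eps$. So Lemma \ref{geometry}(2) with $r_0=1$ gives $\Ric\ge-\frac\delta2Rg$ on $E$ if $\eps$ is small. Let $B=\R^{n-5}$. Then $\lambda_B\ge\frac12>\mu$ by \eqref{lambdaB}, and we may form the flows $g_\varphi$.

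The curvatures of $\hat g_\varphi$ and $g$ differ by at most $C\eta f_E^{-\nu}$. Since $\nu\ge1$, this is at most $C\eta R_E$ by Lemma \ref{geometry}(3). So $R>0$ and $\Ric\ge-\delta Rg$ for small $\eta$. The remaining assertions follow from Lemma \ref{geometry}(3), Proposition \ref{notsoliton}, and the discussion preceding that proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $E$ as in Proposition \ref{stablemfd}, with $\eps$ so small that $\mu\ge2$ and $\nu\ge2$. Let $B$ be a Bryant expander of dimension $k=n-5\ge3$ with $R_B(\text{tip})>4\mu$. Then $\lambda_B>\mu$.

The warping function $a$ of $B$ is strictly concave, so the tangential Ricci curvature of $B$ is at least $(k-2)(1-a'^2)/a^2\ge c_1r^{-2}$ for large $r$. The identity \eqref{e4} holds on $B$ with $(k-1)\ell_1\rho_1$ on the right. As in Lemma \ref{geometry}, it gives $\Ric_B\ge c_1f_B^{-2}g_B$ after decreasing $c_1>0$. By Lemma \ref{geometry}(3) and Proposition \ref{stablemfd}(1), we conclude that
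\[
\Ric\big(g+h^E(0)\big)\ge c_2f_B^{-2}f_E^{-2}g\qquad\text{on }M,\qquad c_2>0 .
\]

Let $\varphi\in\mathcal B_\eta$ be smooth, periodic and nonconstant, and let $\hat g$ be the solution from case (b) of Proposition \ref{exist}. Its initial value is the smooth metric
\[
g_0=g+h^E(0)+\Phi(\cdot,0)\,u(0).
\]
The last term changes the Ricci tensor by at most $C\eta f_B^{-\mu}f_E^{-\nu}$. So $\Ric(g_0)>0$ for small $\eta$. That term tends to zero at infinity, and $h^E(0)$ changes distances by a bounded amount. Hence $g_0$ has Euclidean volume growth, and its only tangent cone at infinity is the product of the cones of $B$ and $E$.

The Ricci flow of $g_0$ is $g(t)=(1+t)\,\Theta_\tau^*\hat g(\tau)$, where $\tau=\log(1+t)$. It is immortal and satisfies $|\Rm|\le C/(1+t)$.

Let $\tau_j\to\infty$. After passing to a subsequence, $\varphi(\cdot+\tau_j)$ converges to a translate $\psi$ of $\varphi$. Since $h^E\to0$ and $u\to h_0$, the solutions $\hat g(\cdot+\tau_j)$ subconverge locally smoothly to a solution on $M\times\R$ of the form
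\[
g+\psi(\tau+\log f_B)f_B^{-\mu}h_0+v_\infty,\qquad\|v_\infty\|_{2,w}\le C\eta .
\]
By the uniqueness in Proposition \ref{exist}, this limit is $\hat g_\psi$.

Finally, $Y-\nabla f$ is bounded and $|\nabla f|\to\infty$ at infinity, so $\Theta_\tau(p)$ stays in a compact set for each $p\in M$. Therefore every blow-down limit of $g(t)$ is isometric to $g_\psi$ for some translate $\psi$ of $\varphi$. This is an expanding breather coming out of the tangent cone at infinity of $g_0$, and it is nontrivial by Proposition \ref{notsoliton}.
\end{proof}

\begin{rem}
Periodicity was used only to identify the limits of the translates of $\varphi$. For any smooth $\varphi\in\mathcal B_\eta$, the blow-down limits are exactly the flows $g_\psi$, where $\psi$ is a limit of translates $\varphi(\cdot+\tau_j)$ with $\tau_j\to\infty$. If these translates are dense in $\mathcal B_\eta$, then a single initial metric of positive Ricci curvature has every $g_\psi$, $\psi\in\mathcal B_\eta$, among its blow-down limits.
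\end{rem}

\end{document}
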